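\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\diverge}{div}
\providecommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\R{\mathbb{R}}
\def\Es{\mathcal{E}_*}

\begin{document}
\title[Scattering of entropy solutions]{Scattering of entropy solutions of the Euler-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of radial finite energy weak solutions of the three-dimensional Euler-Poisson system for electrons, with neither viscosity nor damping. For the adiabatic exponent $\gamma=3$ we prove that every entropy solution of small energy obeys a global Morawetz estimate, and that its electric field converges in $L^2$ to a free Klein-Gordon wave. No smoothness, localization or smallness of the amplitude is assumed, so shocks, vacuum and unbounded densities are allowed. Entropy solutions are constructed for all radial data of finite energy. For $\gamma\ge3/2$ and arbitrarily large energy, we show that the field of any radial weak solution is a free wave plus a remainder which is precompact in $L^2$. The proof combines a kinetic interaction estimate, a Morawetz multiplier built from weak entropies, and a splitting into incoming and outgoing waves in negative Sobolev spaces.
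\end{abstract}

\maketitle

\section{Introduction}

An electron fluid in a fixed uniform background of ions is governed by the Euler-Poisson equations (EP):
\begin{equation}\label{EP}
\left\{\begin{array}{l}
\partial_t\rho+\diverge(\rho u)=0\\
\partial_t(\rho u)+\diverge(\rho u\otimes u)+\nabla p(\rho)=\rho E\\
E=\nabla\Phi,\quad \Delta\Phi=\rho-1\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the electric field $E$, for $t\ge0$ and $x\in\R^3$. The pressure is $p(\rho)=\rho^\gamma/\gamma$. Adding a viscous force to the second equation gives the Navier-Stokes-Poisson equations (NSP).

We want to know how much decay the electric field produces by itself. For small smooth solutions of the NSP system, decay rates were found by Li, Matsumura and Zhang \cite{LMZ}. Wang \cite{W}, using the energy method of \cite{GW}, proved that data which are small in $H^3$ and belong to $\dot H^{-s}$, $0\le s<3/2$, give
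\[
\norm{(u,E)(t)}_{L^2}\le C(1+t)^{-\frac s2},\qquad \norm{(\rho-1)(t)}_{L^2}\le C(1+t)^{-\frac{s+1}2}.
\]
He attributed the improved decay of the density to the joint action of the viscosity and of the dispersion created by the field. The second mechanism was discovered by Guo \cite{G}. Irrotational perturbations of the equilibrium of \eqref{EP} solve a quasilinear Klein-Gordon equation, and small smooth localized ones exist globally and decay. Germain, Masmoudi and Pausader \cite{GMP} removed the neutrality assumption. Dimension two was treated in \cite{IP,LW}, and dimension one, with $\gamma=3$, in \cite{GHZ}. Rousset and Sun \cite{RS} obtained stability for the NSP system uniformly in the viscosity. Recently Xu and Zhou \cite{XZ} lowered the regularity needed for three-dimensional quasilinear Klein-Gordon equations.

These results concern classical solutions. In the inviscid case they rest on normal forms and high order energy estimates, and dispersion is used to prevent shocks. However, the field does not always prevent singularities \cite{GT,QZ}, and after they form one has to work with weak solutions. Chen, He, Wang and Yuan \cite{CHWY} constructed global radial weak solutions of finite energy as inviscid limits of an NSP system. The large time behavior of entropy solutions has been studied in the presence of damping, see for instance \cite{HLYY}. For \eqref{EP} we know of no earlier description of it. In this paper we show that the Klein-Gordon asymptotics survive shocks and hold in the energy class.

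\smallskip
\noindent\textbf{Notation.} We write $\varrho=\rho-1$ and $m=\rho u$, and we put $u=0$ on the vacuum. The energy is
\[
\mathcal E(t)=\int_{\R^3}\Big(e+\frac12|E|^2\Big)dx,\qquad e=\frac12\rho|u|^2+H,\qquad H=\frac{\rho^\gamma-1-\gamma\varrho}{\gamma(\gamma-1)},
\]
and $\Es=\operatorname{ess\,sup}_{t>0}\mathcal E(t)$. A radial vector field $v(r)x/r$, $r=|x|$, is identified with the function $v$, and $dV=r^2dr$. A \emph{radial weak solution} is a radial distributional solution of \eqref{EP} on $(0,\infty)\times\R^3$ with $\Es<\infty$. Then $(\varrho,m,E)$ is weakly continuous in time (see Section \ref{sec3}), which gives a meaning to its values at every $t\ge0$. We set $\Omega=\sqrt{1-\Delta}$. A \emph{free wave} is a radial solution of
\[
\partial_t^2E_+-\Delta E_++E_+=0\quad\text{with energy}\quad \mathcal E_+=\tfrac12\big(\norm{\Omega E_+}_{L^2}^2+\norm{\partial_tE_+}_{L^2}^2\big)<\infty .
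\]
Constants implied by $\lesssim$ and $O(\cdot)$ are independent of the solution and of time, unless we say otherwise.

\smallskip
For $\gamma=3$ we use the weak entropies in the kinetic form of Lions, Perthame and Tadmor \cite{LPT}. Let $w=u+\rho$, $z=u-\rho$ and $f(s)=\mathbf 1_{[z,w]}(s)-\mathbf 1_{[-1,1]}(s)$. For a function $\psi(s)$ define
\begin{equation}\label{entropies}
\begin{gathered}
\eta^\psi=\frac12\int\psi f\,ds,\qquad q^\psi=\frac12\int s\psi f\,ds,\\
g^\psi=q^\psi-\frac m2\big(\psi(w)+\psi(z)\big),\qquad b^\psi=\frac12\big(\psi(w)-\psi(z)\big).
\end{gathered}
\end{equation}
The entropy production is the distribution $\mu^\psi$ on $\{t>0,\ r>0\}$ given by
\begin{equation}\label{balance}
\partial_t(r^2\eta^\psi)+\partial_r(r^2q^\psi)=2rg^\psi+r^2Eb^\psi-\mu^\psi .
\end{equation}
It vanishes for smooth solutions, since they satisfy $w_t+ww_r=E-2m/r$ and $z_t+zz_r=E+2m/r$. The choices $\psi=1$ and $\psi=s$ give the mass and momentum equations. The choice $\psi_e=(s^2-1)/2$ gives the energy, with $\eta=e$, $g=0$ and $b=m$.

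Let $\Psi$ be the set of $\psi\in C^2(\R)$ with $\psi'$ and $\psi''$ bounded. A radial weak solution is called an \emph{entropy solution} if $\rho|u|^3+\rho^4$ is locally integrable on $\{t>0,\ r>0\}$ and, for some $\mathcal P<\infty$, the productions are measures with total variation
\begin{equation}\label{production}
\|\mu^\psi\|\le\mathcal P\norm{\psi''}_{L^\infty}\quad\text{for all }\psi\in\Psi .
\end{equation}
Under the usual inequalities $\mu^\psi\ge0$ for convex $\psi$ one has $|\mu^\psi|\le\norm{\psi''}_{L^\infty}\mu^{\psi_e}$. In that case \eqref{production} holds as soon as the shocks dissipate a finite amount of energy.

Our first theorem is the main one.

\begin{theorem}\label{main}
Let $\gamma=3$. For all radial data $(\rho_0,u_0,E_0)$ with $\rho_0\ge0$, $\diverge E_0=\rho_0-1$ and finite energy $\mathcal E_0$, there is a global entropy solution with $\Es\le\mathcal E_0$, $\mathcal P\le\mathcal E_0$, and $\mu^\psi\ge0$ for convex $\psi\in\Psi$.

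Moreover, there is $\delta_0>0$ such that every entropy solution with $\Es\le\delta_0$ satisfies
\begin{equation}\label{morawetz}
\int_0^\infty\!\!\int_{\R^3}\min\{r^3,r^{-3}\}\big(e+|E|^2\big)\,dx\,dt+\int_0^\infty\!\!\int_{r>1}\frac{\varrho^2}{r^{7/6}}\,dx\,dt\lesssim\Es+\mathcal P
\end{equation}
and
\begin{equation}\label{local}
\lim_{t\to\infty}\int_t^{t+1}\!\!\int_{r<R}\big(e+|E|^2\big)\,dx\,d\tau=0\quad\text{for every }R>0 .
\end{equation}
It also scatters: there is a free wave $E_+$ such that for every $\epsilon>0$,
\begin{equation}\label{scattering}
\lim_{t\to\infty}\Big(\norm{E-E_+}_{H^{1-\epsilon}}+\norm{\varrho-\diverge E_+}_{H^{-\epsilon}}+\norm{m+\partial_tE_+}_{H^{-1/2-\epsilon}}\Big)=0 .
\end{equation}
\end{theorem}

The second theorem needs neither smallness nor an entropy condition. In particular it applies to the inviscid limits of \cite{CHWY} with constant background.

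\begin{theorem}\label{large}
Let $\gamma\ge3/2$. For every radial weak solution there is a free wave $E_+$ with $\mathcal E_+\le\Es$ such that $\{E(t)-E_+(t):t\ge0\}$ is precompact in $L^2(\R^3)$. One has $\norm{E(t)-E_+(t)}_{L^2}\to0$ if and only if $E(t)\rightharpoonup0$ weakly as $t\to\infty$.
\end{theorem}

We can now separate the roles of the field and of the viscosity. The field alone makes $E$ decay in $L^q$ for $2<q<6$. The decay in $L^2$ found in \cite{W} is lost, because shocks remove only a small fraction of the energy.

\begin{Corollary}\label{cor}
Let $\gamma=3$. Every entropy solution with $\Es\le\delta_0$ satisfies $\norm{E(t)}_{L^q}\to0$ for $2<q<6$.

Fix a nonzero radial triple $(\varrho_1,u_1,E_1)\in L^2$ with $\diverge E_1=\varrho_1\in L^\infty$. Consider any entropy solutions with data $(1+\varepsilon\varrho_1,\varepsilon u_1,\varepsilon E_1)$ and $\Es\le\mathcal E_0$. Then $\mathcal E_+/\mathcal E_0\to1$ as $\varepsilon\to0$, and $\lim_{t\to\infty}\norm{E(t)}_{L^2}>0$ for small $\varepsilon>0$.
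\end{Corollary}

\begin{Remark}
Only the energy has to be small in Theorem \ref{main}, while $\mathcal P$ may have any finite size. The data may be discontinuous and unbounded, may contain vacuum, and need not be neutral. Uniqueness of entropy solutions is neither claimed nor used.
\end{Remark}

\begin{Remark}
The value $\gamma=3$ is the usual one for electron plasma waves. It enters through the sign property $(s^2-1)f\ge0$ and through Lemma \ref{pseudo}, and we do not prove \eqref{morawetz} for other exponents. Two further questions are left open: whether one can take $\epsilon=0$ in \eqref{scattering}, and whether the compact remainder in Theorem \ref{large} can persist when the energy is large.
\end{Remark}

The method is best seen on the linearized system $\varrho_t+\diverge u=0$, $u_t+\varrho_r=E$, $E_t=-u$. For two weights $a(r)$ and $\phi(r)$ put
\begin{equation}\label{sigmaA}
\sigma=\frac{a'}2-\frac ar+\phi,\qquad A=\frac{a'}2+\frac ar-\phi .
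\end{equation}
The identity of Morawetz \cite{M} then reads
\[
\frac d{dt}\int(a\varrho u-\phi Eu)\,dV=\int\Big[\sigma(u^2-E^2)+A\varrho^2+\Big(\frac{\phi''}2-\frac{\phi'}r\Big)E^2\Big]dV .
\]
There are three obstacles to using it for weak solutions.

First, $\varrho u$ obeys no usable balance law near the vacuum, and the amplitude may be large near the origin. We replace $\varrho u$ by a weak entropy which equals it near the equilibrium. With $a=r^N$ and $N$ slightly below $4$, this entropy gives a positive contribution at all amplitudes. The condition $N<4$ is also exactly what Hardy's inequality needs to control the charge near the origin.

Second, at large $r$ there are cubic errors such as $\varrho u^2/r$, and we have no pointwise bound on $\varrho$ or $u$. We control them by an interaction functional of the type introduced by Bony and Varadhan, which Golse and Perthame \cite{GP} applied to regularizing effects for scalar conservation laws. Here it is built on a nonnegative kinetic density which measures the distance to the equilibrium. It bounds $\varrho^6$ and $(\varrho^2-u^2)^2$ near the equilibrium, and it gains a factor $\Es$.

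Third, local decay has to be turned into scattering without normal forms. The nonlinearity is the divergence of a tensor which is bounded in $L^1$, so we test the equation against free waves with gradient in $L^1_tL^\infty_x$. Radial outgoing waves have this property forward in time, and incoming waves have it backward in time. This splitting goes back to Enss \cite{E}. Our use of it follows Tao's work \cite{T} on radial nonlinear Schr\"odinger equations, which is the model for Theorem \ref{large}.

\section{Energy and entropy estimates}\label{sec2}

In this section $\gamma=3$, and we fix an entropy solution with $\Es\le1$. We have
\[
H=\tfrac12\varrho^2+\tfrac16\varrho^3\ge\tfrac13\varrho^2,\qquad P:=p(\rho)-p(1)=\varrho+2H .
\]
The Poisson and continuity equations give
\begin{equation}\label{field}
r^2E=\int_0^r\varrho\,dV,\qquad\partial_tE=-m,\qquad r|E|\lesssim\sqrt{\Es},
\end{equation}
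where the last bound follows by integrating $\partial_r(r^2E^2)=2r^2E\varrho-2rE^2$.

We divide the states into $\mathcal N=\{|\varrho|+|u|\le1/2\}$ and its complement $\mathcal F$. Then $e\sim\varrho^2+u^2$ on $\mathcal N$, and $e\sim1+\rho u^2+\rho^3$ on $\mathcal F$. Nonlinear errors will be measured by
\[
\mathcal R=|\varrho|e\ \text{ on }\mathcal N,\qquad\mathcal R=1+\rho u^2+\rho^4\ \text{ on }\mathcal F .
\]

\begin{lemma}\label{size}
Let $\psi\in\Psi$ be even or odd, with $\psi(1)=0$ and $\psi'(1)=1$. Then $|\eta^\psi|+|q^\psi|+|g^\psi|\lesssim e$. Moreover $b^\psi=m+O(e)$ if $\psi$ is even, and $b^\psi=\varrho+O(e)$ if $\psi$ is odd. The constants depend on $\psi$.
\end{lemma}
\begin{proof}
On $\mathcal N$ we expand $\psi$ at $\pm1$, using $w-1=u+\varrho$ and $z+1=u-\varrho$. On $\mathcal F$ we use $|\psi(s)|\lesssim1+|s|$. It shows that all the quantities involved are $O(1+\rho(1+|u|+\rho)^2)=O(e)$.
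\end{proof}

We begin with the interaction estimate. Let $\psi_0=(s^2-1)/(s^2+1)$ and $\psi_1=s\psi_0$, and mark the corresponding quantities with the subscripts $0$ and $1$. Lemma \ref{size} applies to both. Since $f\le0$ on $[-1,1]$ and $f\ge0$ elsewhere, the function $F=\frac12\psi_0f$ is nonnegative. Hence
\begin{equation}\label{D}
D:=\eta_0q_1-\eta_1q_0=\frac12\iint(s-s')^2F(s)F(s')\,ds\,ds'\ge0 .
\end{equation}

\begin{lemma}\label{coercive}
For all states, $\mathcal R\lesssim|\varrho|D^{1/2}+|\varrho|^{3/2}D^{1/4}+D$.
\end{lemma}
\begin{proof}
We have $F\sim\min\{1,||s|-1|\}\mathbf 1_S$, where $S$ is the symmetric difference of $[z,w]$ and $[-1,1]$.

On $\mathcal N$ the set $S$ consists of two intervals at distance at least $1$ from each other. One has length $|\varrho+u|$ and an endpoint at $1$. The other has length $|\varrho-u|$ and an endpoint at $-1$. Therefore
\[
D\gtrsim(\varrho+u)^6+(\varrho-u)^6+(\varrho+u)^2(\varrho-u)^2\gtrsim\varrho^6+(\varrho^2-u^2)^2 .
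\]
The claim follows, because $|\varrho|e\lesssim|\varrho|^3+|\varrho||\varrho^2-u^2|$ on $\mathcal N$.

On $\mathcal F$ we have $|S|\ge\max\{1/2,2\rho-2\}$, so that $\int F\,ds\gtrsim1+\rho$. As $F$ is bounded, $\int(s-s')^2F(s)\,ds\gtrsim(\int F\,ds)^3$ for every $s'$. Thus $D\gtrsim1+\rho^4$. This also controls $\rho u^2$ when $|u|\le\max\{2\rho,4\}$. In the remaining case $[z,w]\subset\{|s|\ge|u|/2\ge2\}$, and the part of \eqref{D} with $s\in[z,w]$ and $s'\in[-1,1]$ is $\gtrsim\rho u^2$. So $\mathcal R\lesssim D$ on $\mathcal F$.
\end{proof}

\begin{lemma}\label{interaction}
For all $R,T>0$,
\[
R^2\int_0^T\!\!\int_R^{2R}D\,dV\,dt\lesssim\Es\Big(\Es+\mathcal P+\int_0^T\!\!\int_{R/2}^{4R}\Big(\frac eR+|E\varrho|\Big)dV\,dt\Big).
\]
\end{lemma}
\begin{proof}
Take $\zeta\in C_c^\infty(R/2,4R)$ with $0\le\zeta\le1$, $\zeta=1$ on $[R,2R]$ and $|\zeta'|\lesssim1/R$. Set
\[
\alpha_0=\zeta r^2(\eta_0+E^2/2),\qquad\alpha_1=\zeta r^2\eta_1,\qquad\beta_i=\zeta r^2q_i .
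\]
By \eqref{balance} and \eqref{field}, $\partial_t\alpha_i+\partial_r\beta_i=\nu_i$, where
\begin{align*}
\nu_0&=\zeta'r^2q_0+\zeta\big(2rg_0+r^2E(b_0-m)-\mu_0\big),\\
\nu_1&=\zeta'r^2q_1+\zeta\big(2rg_1+r^2Eb_1-\mu_1\big).
\end{align*}
Lemma \ref{size} gives $\int|\alpha_i|\,dr\lesssim\Es$. Together with $|E|\lesssim1/r$ it also bounds the total variations on $0<t<T$:
\[
\|\nu_0\|+\|\nu_1\|\lesssim\mathcal P+\int_0^T\!\!\int_{R/2}^{4R}\Big(\frac eR+|E\varrho|\Big)dV\,dt .
\]

Mollify $\alpha_i,\beta_i,\nu_i$ in $(t,r)$ with a nonnegative kernel. On a compact subinterval of $(0,T)$ the mollified functions satisfy
\[
\frac d{dt}\iint_{r<r'}\alpha_0(r)\alpha_1(r')=\int(\alpha_0\beta_1-\alpha_1\beta_0)\,dr+\iint_{r<r'}\big(\nu_0(r)\alpha_1(r')+\alpha_0(r)\nu_1(r')\big).
\]
Hence the space-time integral of $\alpha_0\beta_1-\alpha_1\beta_0$ is $\lesssim\Es(\Es+\|\nu_0\|+\|\nu_1\|)$. The integrand is nonnegative. Indeed, \eqref{D} applies to the mollification of $\zeta r^2F$, and the term containing $E^2$ is multiplied by $\beta_1\ge0$. When the mollification is removed, the integrand converges a.e. to a limit which is at least $\zeta^2r^4D$. We conclude by Fatou's lemma.
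\end{proof}

Next we choose the entropy which replaces $\varrho u$.

\begin{lemma}\label{pseudo}
There are $N\in(3,4)$, $c_0>0$ and an odd $\psi$ as in Lemma \ref{size} such that $(q,g,b)=(q^\psi,g^\psi,b^\psi)$ satisfy
\begin{equation}\label{core}
Nq+2g\ge c_0(e+\varrho^2)
\end{equation}
and
\begin{equation}\label{expansion}
q=\tfrac12(\varrho^2+\rho u^2)+O(\mathcal R),\qquad g=\tfrac12(\varrho^2-\rho u^2)+O(\mathcal R),\qquad b=\varrho+O(\mathcal R).
\end{equation}
\end{lemma}
\begin{proof}
Let $\vartheta$ be smooth, odd and nondecreasing, with $\vartheta(s)=1$ for $s\ge1$. Take $\psi(s)=s-\vartheta(s/\epsilon)$ with $\epsilon\le1/2$. The flux associated with $s-\operatorname{sgn}s$ is
\[
\bar q=\begin{cases}(\rho-\frac12)u^2+\frac16(2\rho+1)\varrho^2,&|u|\le\rho,\\[2pt]
\rho u^2-\rho|u|+\frac13\rho^3+\frac16,&|u|\ge\rho .\end{cases}
\]
On $\mathcal N$ we have $q=\bar q$, $g=\bar q-\rho u^2$ and $b=\varrho$, which gives \eqref{expansion} there. On $\mathcal F$, \eqref{expansion} follows from Lemma \ref{size}. We also note that $|\bar q|\lesssim e$ and $|q-\bar q|\le\epsilon^2\mathbf 1_{\mathcal F}\lesssim\epsilon^2e$, with absolute constants.

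We claim that $\Gamma:=3\bar q-\rho u^2\gtrsim e$. If $|u|\ge\rho$, then
\[
\Gamma=\rho(2u^2-3|u|)+\rho^3+\tfrac12\ge\rho^3-\tfrac98\rho+\tfrac12\ge\tfrac12-\tfrac34\sqrt{3/8}>0 .
\]
Also $\Gamma\ge\rho u^2+\frac12\rho^3-C$, and a convex combination of these two bounds gives the claim. If $|u|\le\rho$, then
\[
\Gamma=(2\rho-\tfrac32)u^2+\tfrac12(2\rho+1)\varrho^2 .
\]
For $\rho\ge7/8$ this is $\gtrsim e$. For $3/4\le\rho\le7/8$ it is positive. For $\rho\le3/4$ it is at least its value at $|u|=\rho$, which we have shown to be positive. Since $\{|u|\le\rho\le7/8\}$ is compact, the claim follows.

Finally, $\vartheta(w/\epsilon)+\vartheta(z/\epsilon)$ is zero or has the sign of $u$, so $g\ge q-\rho u^2$. Thus
\[
Nq+2g\ge2\Gamma-(4-N)\bar q+(N+2)(q-\bar q),
\]
and \eqref{core} holds when $4-N$ and $\epsilon$ are small.
\end{proof}

From now on $\eta,q,g,b,\mu$ refer to this $\psi$, and $\omega(r)=\min\{r^{N-1},r^{-3}\}$. The next lemma provides the weights. Recall the notation \eqref{sigmaA}.

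\begin{lemma}\label{weights}
There are $r_0\in(0,1)$ and Lipschitz functions $a,\phi$ with the following properties. On $(0,r_0]$, $a$ is a positive multiple of $r^N$ and $\phi=0$. Everywhere, $0\le a\lesssim1$ and $|a'|+|\phi|+r|\phi'|\lesssim1/r$. For every state of finite energy, the expression
\[
\mathcal Q=\int_0^{r_0}c_0\frac ar\varrho^2\,dV+\int_{r_0}^\infty(\sigma\rho u^2+A\varrho^2)\,dV-\int_0^\infty\phi'E\varrho\,dV+\int_0^\infty(aE\varrho-\phi E^2)\,dV
\]
satisfies
\[
\mathcal Q\gtrsim\int_0^\infty\omega E^2\,dV+\int_{r_0}^\infty\big(r^{-3}\rho u^2+r^{-7/6}\varrho^2\big)\,dV .
\]
\end{lemma}
\begin{proof}
Substitute $r=\ell\hat r$, $a=\ell\hat a$ and $E=\ell\hat E$, leaving the values of $\phi,\rho,u$ unchanged. This preserves the relation between $E$ and $\varrho$. It turns $\mathcal Q$ into $\ell^3$ times the same expression, with the last integral multiplied by $\ell^2$. We work with this new expression and drop the hats. The small parameters $\delta$, $\ell$, $\theta$ are chosen in this order, and $r_0=\ell\delta$ in the original variables.

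With $Y=1+r^{1/6}$, define
\[
a=\begin{cases}\delta^{3-N}r^N,&r\le\delta,\\ r^3,&\delta\le r\le1,\\ 64rY^{-6},&r\ge1,\end{cases}
\qquad
\phi_0=\begin{cases}0,&r\le\delta,\\ \frac34\frac{r^3-\delta^3}{1-\delta^3},&\delta\le r\le1,\\ 64Y^{-6}-32Y^{-7},&r\ge1 .\end{cases}
\]
Both functions are continuous. We first take $\phi=\phi_0$. On $(\delta,1)$ we have $\sigma\ge\frac12r^2$ and $A\ge\frac74r^2$. For $r>1$ we have $a'=64Y^{-7}$ and $\phi_0=a/r-a'/2$, so that $\sigma=0$ and $A=a'\sim r^{-7/6}$. In that region $\phi_0$ is a decreasing convex function of the concave function $Y$. Hence $\phi_0''\ge0$ there. Moreover $-\phi_0'\sim r^{-2}$ and $\phi_0'(1+)=-17/48$.

Let $M=r^2E$, so that $M'=r^2\varrho$. Since $\phi_0'/r^2$ is a positive constant on $(\delta,1)$, integration by parts gives
\begin{equation}\label{kink}
-\int\phi_0'E\varrho\,dV\ge-\Big(\frac9{8(1-\delta^3)}+\frac{17}{96}\Big)M(1)^2+\int_1^\infty\Big(\frac{\phi_0''}2-\frac{\phi_0'}r\Big)E^2\,dV .
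\end{equation}
Let $\tilde A=c_0a/r$ on $(0,\delta)$ and $\tilde A=A$ on $(\delta,1)$. For $r\le1$ the Cauchy-Schwarz inequality gives
\begin{equation}\label{hardy}
M(r)^2\le\int_0^1\frac{dV}{\tilde A}\int_0^1\tilde A\varrho^2\,dV\le\Big(\frac\delta{c_0(4-N)}+\frac47\Big)\int_0^1\tilde A\varrho^2\,dV .
\end{equation}
As $(\frac98+\frac{17}{96})\frac47<\frac34$, we can fix $\delta$ so that the negative term in \eqref{kink} is at most $\frac45\int_0^1\tilde A\varrho^2\,dV$ in size. By \eqref{hardy}, what remains of this integral also controls $\int_0^1\omega E^2\,dV$. So the first three terms of $\mathcal Q$ together are
\[
\gtrsim\mathcal X+\int_\delta^1\rho u^2\,dV,\qquad\text{where}\quad\mathcal X=\int_0^\infty\omega E^2\,dV+\int_\delta^\infty r^{-7/6}\varrho^2\,dV .
\]
After an integration by parts, the last term equals $-\ell^2\int_0^1\sigma E^2\,dV=O(\ell^2\mathcal X)$. It is absorbed for small $\ell$.

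Finally take $\phi=\phi_0+\theta\phi_1$, with $\phi_1=\min\{r^{-3},(r-\delta)_+/(1-\delta)\}$. This adds $\theta\int\phi_1\rho u^2\,dV$ and changes the other terms by $O(\theta\mathcal X)$. For small $\theta$ the lemma follows.
\end{proof}

We can now prove the Morawetz estimate. Let
\[
X(t)=\int_0^\infty\omega(e+E^2)\,dV+\int_1^\infty r^{-7/6}\varrho^2\,dV .
\]
Since $X\lesssim\Es$, this function is integrable on bounded time intervals.

\begin{lemma}\label{mor}
If $\Es\le\delta_0$ and $\delta_0$ is small, then $\int_0^\infty X\,dt\lesssim\Es+\mathcal P$.
\end{lemma}
\begin{proof}
Fix $T<\infty$. We first estimate the remainder $\mathcal R$. For $R\ge r_0$ the Cauchy-Schwarz inequality gives
\[
\int_{R/2}^{4R}\Big(\frac eR+|E\varrho|\Big)dV\lesssim\big(R^2+R^{\frac32+\frac7{12}}\big)X\lesssim R^{25/12}X .
\]
We multiply Lemma \ref{interaction} by $R^{-5/2}$ and sum over $R=2^jr_0$, $j\ge0$. This yields
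\[
\int_0^T\!\!\int_{r_0}^\infty r^{-1/2}D\,dV\,dt\lesssim\Es\Big(\Es+\mathcal P+\int_0^TX\,dt\Big).
\]
By Lemma \ref{coercive} and Young's inequality, $r^{-1}\mathcal R\le\epsilon r^{-7/6}\varrho^2+C_\epsilon r^{-1/2}D$ for $r\ge r_0$. Hence for every $\epsilon>0$,
\begin{equation}\label{Rbound}
\int_0^T\!\!\int_{r_0}^\infty\frac{\mathcal R}r\,dV\,dt\le\epsilon\int_0^TX\,dt+C_\epsilon\Es\Big(\Es+\mathcal P+\int_0^TX\,dt\Big).
\end{equation}

Now let $\mathcal M(t)=\int(a\eta-\phi Em)\,dV$. By Lemma \ref{size}, \eqref{field} and $|m|\lesssim\sqrt e+e$, we have $|\mathcal M|\lesssim\Es$. We test \eqref{balance} with $a$, and we test the momentum equation
\[
\partial_t(r^2m)+\partial_r\big(r^2(\rho u^2+P)\big)=2rP+r^2\rho E
\]
with $-\phi E$. Using $E_t=-m$, $E_r=\varrho-2E/r$ and $m^2-\varrho\rho u^2=\rho u^2$, we obtain, as distributions in $t$,
\begin{equation}\label{identity}
\begin{split}
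\frac{d\mathcal M}{dt}+\int a\,d\mu&=\int\Big(a'q+\frac{2a}rg+aEb\Big)dV\\
&\quad+\int\Big(\phi(\rho u^2-\varrho P-\rho E^2)+\Big(\frac{2\phi}r-\phi'\Big)E\rho u^2-\phi'EP\Big)dV .
\end{split}
\end{equation}

Let us justify this identity. The local integrability of $\rho|u|^3+\rho^4$ implies that $m,E_t\in L^2_{loc}$, $E_r\in L^4_{loc}$ and $\rho u^2+P\in L^{4/3}_{loc}$ for $t,r>0$. So \eqref{identity} holds by mollification when $a$ and $\phi$ are cut off to a compact subset of $(0,\infty)$. The cutoffs are then removed by dominated convergence. Here we use Lemma \ref{size}, \eqref{field} and $a\lesssim\min\{r^N,1\}$, and we use \eqref{Rbound} for the term $\phi\varrho P$.

We compare the right side of \eqref{identity} with $\mathcal Q$. For $r<r_0$ we have $\phi=0$. By \eqref{core}, \eqref{field} and Lemma \ref{size},
\[
a'q+\frac{2a}rg+aEb\ge c_0\frac ar\varrho^2+aE\varrho+\big(c_0-C\sqrt{\Es}\big)\frac are .
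\]
For $r>r_0$ we use \eqref{expansion}, $|E|\lesssim1/r$ and $\varrho P=\varrho^2+O(\mathcal R)$ to get
\[
a'q+\frac{2a}rg+aEb+\phi(\rho u^2-\varrho P)=\sigma\rho u^2+A\varrho^2+aE\varrho+O(\mathcal R/r).
\]
The terms $-\phi E^2$ and $-\phi'E\varrho$ are part of $\mathcal Q$. What is left is
\[
\int\Big(\Big(\frac{2\phi}r-\phi'\Big)E\rho u^2-2\phi'EH\Big)dV\quad\text{and}\quad-\int\phi\varrho E^2\,dV=\frac13\int\Big(\phi'-\frac{4\phi}r\Big)E^3\,dV .
\]
Both are $O(\sqrt{\Es}X)$ by \eqref{field}. Since $e=\frac12(\rho u^2+\varrho^2)+O(\mathcal R)$, Lemma \ref{weights} now gives, with an absolute $c>0$,
\[
\frac{d\mathcal M}{dt}+\int a\,d\mu\ge\big(c-C\sqrt{\Es}\big)X-C\int_{r_0}^\infty\frac{\mathcal R}r\,dV .
\]

Integrate against smooth cutoffs in time which increase to $\mathbf 1_{(0,T)}$ and have total variation $2$. The left side contributes $O(\Es+\mathcal P)$. We use \eqref{Rbound}, choosing first $\epsilon$ and then $\delta_0$ small. This gives $\int_0^TX\,dt\lesssim\Es+\mathcal P$ uniformly in $T$.
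\end{proof}

\section{Negative Sobolev estimates}\label{sec3}

In this section $\gamma\ge3/2$, and we consider an arbitrary radial weak solution. The energy bounds $m$ in $L^2+L^1\subset H^{-2}$ and $\varrho$ in $L^2+L^{3/2}\subset H^{-1/2}$. Hence it bounds $E$ in $H^{1/2}\subset L^3$, and by mollification $\varrho E=\diverge(E\otimes E-\frac12|E|^2I)$. Also $\partial_tE=-m$, because every radial test field is the gradient of a test function. Since $\nabla\varrho=\Delta E$, the complex field $Z=\Omega E-im$ solves
\begin{equation}\label{Z}
\partial_tZ+i\Omega Z=i\diverge\mathbb S,\qquad\mathbb S=\rho u\otimes u+(\gamma-1)HI-E\otimes E+\tfrac12|E|^2I,
\end{equation}
and $\norm{\mathbb S(t)}_{L^1}\lesssim\Es$. Thus $Z$ is bounded in $H^{-2}$ and, after a change on a null set of times, Lipschitz from $[0,\infty)$ to $H^{-3}$. We write $\langle\cdot,\cdot\rangle$ for the Hermitian $L^2$ pairing.

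\begin{lemma}\label{radiation}
There is a radial $Z_+\in L^2$ with $\frac12\norm{Z_+}_{L^2}^2\le\Es$ such that for every radial Schwartz field $V$,
\begin{equation}\label{weaklimit}
|\langle e^{it\Omega}Z(t)-Z_+,V\rangle|\le C_V\Es(1+t)^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $V(t)=e^{-it\Omega}V$. By \eqref{Z} and Lemma \ref{tools}(i), $|\frac d{dt}\langle Z(t),V(t)\rangle|\le C_V\Es(1+t)^{-3/2}$. So the pairing has a limit, which is attained at the stated rate. By the Riesz representation theorem, it suffices to bound the real part of the limit by $\sqrt{2\Es}\norm V_{L^2}$.

Let $W=\Omega^{-1}\operatorname{Re}V(t)$. Then
\[
\operatorname{Re}\langle Z(t),V(t)\rangle=\int\big(E\cdot W+\varrho\diverge W-m\cdot\operatorname{Im}V(t)\big)\,dx,
\]
and $\norm W_{L^2}^2+\norm{\diverge W}_{L^2}^2+\norm{\operatorname{Im}V(t)}_{L^2}^2=\norm V_{L^2}^2$. Fix a small $\epsilon>0$. Where $|\varrho|\le\epsilon$ we have $\varrho^2+|m|^2\le(2+C\epsilon)e$. Elsewhere $|\varrho|+|m|\le C_\epsilon e$. So for a.e. $t$ the integral is at most
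\[
\sqrt{(2+C\epsilon)\Es}\,\norm V_{L^2}+C_\epsilon\Es\big(\norm{\diverge W}_{L^\infty}+\norm{V(t)}_{L^\infty}\big).
\]
We let $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

To separate incoming from outgoing waves we use the transform
\[
\mathcal T\beta(x)=c_1\nabla\int_0^\infty\frac{\sin kr}{kr}\beta(k)\,dk .
\]
By Plancherel's theorem, for a suitable $c_1>0$ it is unitary from $L^2(0,\infty)$ onto the radial fields in $L^2(\R^3)$. It turns $\Omega$ into multiplication by $\langle k\rangle=\sqrt{1+k^2}$, and so it extends to radial fields in every $H^s$. Fix a real $\chi\in C_c^\infty(1/2,2)$ such that the functions $\chi_\kappa(k)=\chi(k/\kappa)$, $\kappa\in2^{\mathbb Z}$, add up to $1$ on $(0,\infty)$. For functions on $\R$ let $\hat\varphi(k)=\int e^{-iky}\varphi(y)\,dy$, and denote the inverse transform by $^\vee$.

\begin{lemma}\label{outgoing}
Let $K\ge1$, $0<\kappa\le K$ and $R\ge0$. If $\varphi\in C_c^\infty(\R)$ is supported in $\{\pm y\ge R\}$, then
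\[
\int_0^\infty\norm{\nabla e^{\mp it\Omega}\mathcal T(\chi_\kappa\hat\varphi)}_{L^\infty}dt\le C_K\,\kappa^{1/2}(1+\kappa R)^{-1/4}\norm\varphi_{L^2}.
\]
\end{lemma}
\begin{proof}
By complex conjugation it suffices to treat the upper signs. We discard the factor $e^{-it}$ and pass to the variables $k/\kappa$, $\kappa x$, $\kappa y$, $\kappa^2t$, keeping $\norm\varphi_{L^2}$ fixed. This produces the factor $\kappa^{5/2}\kappa^{-2}$ and replaces $R$ by $\kappa R$. It remains to prove
\begin{equation}\label{goal}
\int_0^\infty\norm{\nabla^2G(t)}_{L^\infty}dt\lesssim(1+R)^{-1/4}\norm\varphi_{L^2},\qquad G=\int\frac{\sin kr}{kr}e^{-it\Theta(k)}\chi(k)\hat\varphi(k)\,dk,
\end{equation}
where $\Theta(k)=\kappa^{-2}(\langle\kappa k\rangle-1)$. Constants may now depend on $K$. On $[1/2,2]$ we have $\Theta',\Theta''\ge c>0$, and each derivative of $\Theta$ is bounded, uniformly in $\kappa\le K$.

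Let $v_j(t,y)=\int e^{i(ky-t\Theta(k))}k^j\chi(k)\hat\varphi(k)\,dk$. The function $G(t,x)$ is the average of $v_0(t,x\cdot n)$ over unit vectors $n$. It also equals $(v_{-1}(t,r)-v_{-1}(t,-r))/(2ir)$. The first formula gives the first bound below. Using it for $r\le1$ and the second formula for $r\ge1$ gives the other one:
\begin{equation}\label{twobounds}
|\nabla^2G|\lesssim\sup_{|y|\le r}|v_2(t,y)|,\qquad|\nabla^2G|\lesssim\frac1{1+r}\sum_{j=-1}^2\norm{v_j(t)}_{L^\infty}.
\end{equation}

If $y\le(R+ct)/2$ and $y'\ge R$, the phase $k(y-y')-t\Theta(k)$ has derivative at most $-(y'+ct)/2$. Its higher derivatives are $O(t)$. Integration by parts in $k$ gives, for such $y$,
\[
|v_2(t,y)|\lesssim\int_R^\infty(1+y'+t)^{-3}|\varphi(y')|\,dy'\lesssim(1+R+t)^{-2}\norm\varphi_{L^2}.
\]
We use the first bound in \eqref{twobounds} for $r\le(R+ct)/2$ and the second one for larger $r$. Thus
\[
\norm{\nabla^2G(t)}_{L^\infty}\lesssim\frac{\norm\varphi_{L^2}}{(1+R+t)^2}+\frac1{1+R+t}\sum_{j=-1}^2\norm{v_j(t)}_{L^\infty}.
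\]
By Lemma \ref{tools}(ii), $\norm{v_j}_{L^4_tL^\infty_y}\lesssim\norm\varphi_{L^2}$. H\"older's inequality in $t$ now gives \eqref{goal}.
\end{proof}

\begin{lemma}\label{compact}
Let $B(t)=Z(t)-e^{-it\Omega}Z_+$. Then $\{B(t):t\ge0\}$ is precompact in $H^{-3}$.
\end{lemma}
\begin{proof}
Write $B(t)=\mathcal T\beta(t)$, so that $\langle k\rangle^{-2}\beta(t)$ is bounded in $L^2$. The field $V=\mathcal T(\chi_\kappa\hat\varphi)$ is Schwartz, and $\langle B(t),V\rangle=2\pi\langle(\chi_\kappa\beta(t))^\vee,\varphi\rangle$. By \eqref{Z} and \eqref{weaklimit} we have the two Duhamel formulas
\begin{align*}
\langle B(t),V\rangle&=i\int_0^\infty\langle\mathbb S(t+\tau),\nabla e^{-i\tau\Omega}V\rangle\,d\tau\\
&=\langle e^{-it\Omega}B(0),V\rangle-i\int_0^t\langle\mathbb S(t-\tau),\nabla e^{i\tau\Omega}V\rangle\,d\tau .
\end{align*}
We use the first one when $\varphi$ is supported in $y\ge R$, and the second one when it is supported in $y\le-R$. By Lemma \ref{outgoing} and duality, for $\kappa\le K$,
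\begin{equation}\label{tails}
\norm{(\chi_\kappa\beta(t))^\vee}_{L^2(|y|>R)}\le\frac{C_K\Es\kappa^{1/2}}{(1+\kappa R)^{1/4}}+\big\|(e^{-it\langle k\rangle}\chi_\kappa\beta(0))^\vee\big\|_{L^2(y<-R)} .
\end{equation}

For fixed $\kappa$, the last term tends to $0$ as $R\to\infty$, uniformly in $t\ge0$. To see this we approximate $\beta(0)$ by a smooth function on the support of $\chi_\kappa$. We then integrate by parts, since the phase $ky-t\langle k\rangle$ has derivative of size comparable to $|y|+t$ when $y<0$. By Lemma \ref{tools}(iii), the set $\{\chi_\kappa\beta(t):t\ge0\}$ is precompact in $L^2$ for each $\kappa$.

Taking $R=0$ and $K=1$ in \eqref{tails}, we find for $\kappa_0\le1$ that
\[
\sum_{\kappa\le\kappa_0}\norm{\chi_\kappa\beta(t)}_{L^2}^2\lesssim\kappa_0\Es^2+\norm{\beta(0)}_{L^2(0,2\kappa_0)}^2 .
\]
So the low frequencies are uniformly small. The high frequencies are uniformly small in $H^{-3}$, because $B$ is bounded in $H^{-2}$. This proves the lemma.
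\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{large}]
Let $E_+=\Omega^{-1}\operatorname{Re}(e^{-it\Omega}Z_+)$. This is a free wave with $\mathcal E_+=\frac12\norm{Z_+}_{L^2}^2\le\Es$, and
\[
E-E_+=\Omega^{-1}\operatorname{Re}B,\qquad m+\partial_tE_+=-\operatorname{Im}B .
\]
The orbit of $E-E_+$ is bounded in $H^{1/2}$, and it is precompact in $H^{-2}$ by Lemma \ref{compact}. By interpolation it is precompact in $L^2$. Since $e^{-it\Omega}Z_+\rightharpoonup0$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The existence statement is proved in Appendix \ref{appA}. The estimate \eqref{morawetz} follows from Lemma \ref{mor}, since $\omega\ge\min\{r^3,r^{-3}\}$.

Let $V\in C_c^\infty(\R^3\setminus\{0\})$. The function $\langle E(t),V\rangle$ is Lipschitz, and it is square integrable by \eqref{morawetz}. So it tends to $0$. By density, $E(t)\rightharpoonup0$ in $L^2$. Now let $V$ be any test field. The derivative of $\langle E(t),V\rangle$ is $-\langle m(t),V\rangle$, which is Lipschitz and therefore tends to $0$ as well. Hence $B(t)\rightharpoonup0$, and Lemma \ref{compact} gives $B(t)\to0$ in $H^{-3}$. For $\gamma=3$ the energy bounds $E$ in $H^1$ and $m$ in $L^2+L^{3/2}\subset H^{-1/2}$. Interpolation gives \eqref{scattering}.

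By \eqref{morawetz}, it suffices to prove \eqref{local} for $R=1$. Take a radial test field $V$ with $V=x$ for $r\le1$ and $V=0$ for $r\ge2$. The momentum equation gives
\[
\int_t^{t+1}\!\!\int\mathbb S:\nabla V\,dx\,d\tau=\langle m(t+1)-m(t),V\rangle-\int_t^{t+1}\langle E,\Omega^2V\rangle\,d\tau\longrightarrow0 .
\]
The contribution of $1<r<2$ tends to $0$ by \eqref{morawetz}. For $r<1$ we have
\[
\mathbb S:\nabla V=\rho|u|^2+6H+\tfrac12|E|^2\ge e+\tfrac12|E|^2 .
\]
This proves \eqref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $2<q<6$. By Lemma \ref{tools}(i) and density, $\norm{E_+(t)}_{L^q}\to0$. The first statement then follows from \eqref{scattering} and Sobolev's inequality.

For the second one let $Z_1=\Omega E_1-iu_1$. As $\varepsilon\to0$ we have $Z(0)/\varepsilon\to Z_1$ in $L^2$ and $\mathcal E_0/\varepsilon^2\to\frac12\norm{Z_1}_{L^2}^2$. By Lemma \ref{radiation} with $t=0$, $Z_+/\varepsilon\rightharpoonup Z_1$. Weak lower semicontinuity and $\mathcal E_+\le\mathcal E_0$ give $\mathcal E_+/\mathcal E_0\to1$. In particular $Z_+\ne0$ for small $\varepsilon$. Finally, $\norm{E(t)}_{L^2}^2\to\frac12\norm{\Omega^{-1}Z_+}_{L^2}^2$ by \eqref{scattering} and the Riemann-Lebesgue lemma.
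\end{proof}

\appendix

\section{Construction of entropy solutions}\label{appA}

Because we need the bound \eqref{production} globally in time, we give a direct construction for $\gamma=3$. It uses a standard kinetic upwind flux, see \cite{P}. The entropy in Step 3 and the principle of the compactness argument in Step 4 come from \cite{LPT}.

\smallskip
\noindent\emph{Step 1: the scheme.} Let $1/h$ be an integer, $J=h^{-2}$, $I_j=((j-1)h,jh)$, $v_j=\int_{I_j}dV$ and $S_j=(jh)^2$. The unknowns are $(\rho_j,m_j,E_j)(t)$, $1\le j\le J$, with $\rho_j>0$. Their initial values are the $dV$-averages over $I_j$ of $(h+(1-h)\rho_0,(1-h)m_0,E_0)$. By convexity,
\[
4\pi\sum_jv_j(e_j+E_j^2/2)\le\mathcal E_0\quad\text{at }t=0 .
\]
Put $f_0=f_{J+1}=0$ and
\[
\hat q_j^\psi=\frac12\int s\psi(s)\big(\mathbf 1_{s>0}f_j+\mathbf 1_{s<0}f_{j+1}\big)\,ds .
\]
The scheme consists of $\dot E_j=-m_j$ and of the equations
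\begin{equation}\label{scheme}
v_j\dot\eta_j^\psi+S_j\hat q_j^\psi-S_{j-1}\hat q_{j-1}^\psi=(S_j-S_{j-1})g_j^\psi+v_jE_jb_j^\psi-\mu_j^\psi
\end{equation}
for $\psi=1$ and $\psi=s$, with $\mu_j^\psi=0$. This is a locally Lipschitz system of ordinary differential equations. For other $\psi$ with Lipschitz derivative, \eqref{scheme} defines $\mu_j^\psi$.

With $s_\pm=\max\{\pm s,0\}$ let
\[
\Delta_j=S_{j-1}s_+(f_{j-1}-f_j)+S_js_-(f_{j+1}-f_j).
\]
Then \eqref{scheme} is equivalent to
\begin{equation}\label{scheme2}
v_j\dot\eta_j^\psi-(S_j-S_{j-1})(g_j^\psi-q_j^\psi)-v_jE_jb_j^\psi=\frac12\int\psi\Delta_j\,ds-\mu_j^\psi .
\end{equation}
At a given time, the left side depends on $\psi$ only through $\psi(w_j)$ and $\psi(z_j)$. Let $L$ be the affine function which takes these two values. Since $\mu_j^L=0$, we get $\mu_j^\psi=\frac12\int(\psi-L)\Delta_j\,ds$. Now $\Delta_j\le0$ on $[z_j,w_j]$ and $\Delta_j\ge0$ elsewhere. Therefore $\mu_j^\psi\ge0$ for convex $\psi$, and
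\begin{equation}\label{discreteproduction}
|\mu_j^\psi|\le\norm{\psi''}_{L^\infty}d_j,\qquad d_j:=\mu_j^{\psi_e}=\frac14\int|s-w_j||s-z_j||\Delta_j|\,ds .
\end{equation}

\smallskip
\noindent\emph{Step 2: energy and global existence.} Summing \eqref{scheme} for $\psi=\psi_e$ gives
\begin{equation}\label{discreteenergy}
\sum_jv_j\Big(e_j+\frac{E_j^2}2\Big)(t)+\int_0^t\Big(\sum_jd_j+S_J\hat q_J^{\psi_e}\Big)d\tau\le\frac{\mathcal E_0}{4\pi}.
\end{equation}
Here $\hat q_J^{\psi_e}\ge0$, because $\psi_ef_J\ge0$. For fixed $h$ this bounds $\rho_j$, $m_j$ and $E_j$. Taking $\psi=s-z_j$ in \eqref{scheme2}, we find
\[
v_j\dot w_j=\frac1{2\rho_j}\int(s-z_j)\Delta_j\,ds-(S_j-S_{j-1})m_j+v_jE_j .
\]
If $w_j=\max_iw_i\ge1$, then $\Delta_j=0$ for $s>w_j$, and the integral is nonpositive. So $\max_jw_j$ grows at most linearly, and the same holds for $-\min_jz_j$. The mass equation then gives $\dot\rho_j\ge-C\rho_j$ on bounded time intervals. Hence the solution of the scheme is global.

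\smallskip
\noindent\emph{Step 3: higher integrability.} In this step $\psi=s|s|-s$. Then $s\psi f\ge0$ and $|\psi|\le2|\psi_e|$. It follows that
\[
\hat q_j\ge0,\qquad q_j\le\hat q_{j-1}+\hat q_j,\qquad|\eta|\le2e,\qquad\hat q_J\le2\hat q_J^{\psi_e}.
\]
Direct computation from \eqref{entropies} gives $|b|\lesssim|\varrho|+e$ and
\[
g=\tfrac14(\rho^2-u^2)_+^2-\tfrac13\rho^3+\tfrac1{12}\ge-Ce,\qquad m^2\lesssim\rho|u|^3+\rho^4\lesssim\int_z^w|s|^3ds\lesssim1+q .
\]
Fix $\delta,T>0$, and let constants depend on $\delta$, $T$ and $\mathcal E_0$. Set
\[
Q=\max_{ih\ge\delta}\int_0^T\hat q_i\,dt,\qquad\bar E=\max_{(j-1)h\ge\delta,\ t\le T}|E_j(t)| .
\]
Sum \eqref{scheme} over $j>i$ and integrate in time. Since $0\le S_j-S_{j-1}\le Cv_j$ for these $j$, \eqref{discreteproduction} and \eqref{discreteenergy} give $Q\le C(1+\bar E)$. On the other hand, $E_0$ is bounded for $r\ge\delta$ as in \eqref{field}, and $\dot E_j=-m_j$. So $\bar E\le C(1+Q^{1/2})$. We conclude that $Q+\bar E\le C$ uniformly in $h$. In particular
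\begin{equation}\label{cubic}
\int_0^T\!\!\int_{z_j}^{w_j}|s|^3\,ds\,dt\le C\quad\text{whenever }(j-1)h\ge\delta .
\end{equation}

\smallskip
\noindent\emph{Step 4: compactness.} A superscript $h$ denotes the functions which are constant on the cells. We work on compact subsets of $\{t\ge0,\ r>0\}$, and constants may depend on the subset, on $\psi$ and on $\mathcal E_0$. Let $\psi\in C_c^2(\R)$. Treating separately the $s$ within distance $\epsilon$ of $w_j$ or $z_j$, we obtain
\[
|\hat q_j^\psi-q_j^\psi|+|\hat q_{j-1}^\psi-q_j^\psi|\le C\int|\psi||\Delta_j|\,ds\le C(\epsilon+\epsilon^{-2}d_j).
\]
By \eqref{discreteenergy}, the space-time integral of the right side is at most $C(\epsilon+\epsilon^{-2}h)$. The left side is bounded, so it tends to $0$ in $L^2_{loc}$. Hence \eqref{scheme} shows that $\partial_t(r^2\eta^{\psi,h})+\partial_r(r^2q^{\psi,h})$ is the sum of a sequence bounded in $L^1_{loc}$ and a sequence tending to $0$ in $H^{-1}_{loc}$.

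Pass to a subsequence along which $f^h$ and $f^h(s)f^h(s')$ converge weak-$*$, and call the first limit $f$. We have
\[
\eta^{\psi,h}q^{\tilde\psi,h}-\eta^{\tilde\psi,h}q^{\psi,h}=\frac14\iint(s'-s)\psi(s)\tilde\psi(s')f^h(s)f^h(s')\,ds\,ds' .
\]
So Lemma \ref{tools}(iv) shows that the second limit is $f(s)f(s')$. Consequently every average $\int\psi f^h\,ds$ converges strongly in $L^2_{loc}$. Since $f^h$ has uniformly bounded variation in $s$, we get $f^h\to f$ in $L^1_{loc}$. By \eqref{cubic}, this improves to
\[
\int(1+s^2)|f^h-f|\,ds\longrightarrow0\quad\text{in }L^1_{loc},
\]
and the convergence holds a.e. along a further subsequence.

\smallskip
\noindent\emph{Step 5: the limit.} By Step 4, $f+\mathbf 1_{[-1,1]}$ is for a.e. $(t,r)$ the indicator function of a bounded interval, possibly of length zero. This defines $(\rho,u)$. For $\psi\in\Psi$, the quantities \eqref{entropies} and the fluxes $\hat q^\psi$ converge in $L^1_{loc}$. The fields $E^h$ are locally bounded and converge in $L^1_{loc}$ to $E=E_0-\int_0^tm\,d\tau$. Passing to the limit in \eqref{scheme} gives \eqref{balance}, and for $\psi=1,s$ it also gives the initial conditions. The bounds $\Es,\mathcal P\le\mathcal E_0$, the sign of $\mu^\psi$ and the local integrability follow from \eqref{discreteproduction}--\eqref{cubic}.

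It remains to check the Poisson equation and the origin. For $r>0$, the distribution $\partial_r(r^2E)-r^2\varrho$ is independent of $t$, so it vanishes. Since $E\in L^2$, there is no point charge at the origin, and $\diverge E=\varrho$ in $\R^3$. Together with $\partial_tE=-m$, this gives the continuity equation in $\R^3$. For the momentum equation it suffices to consider radial test fields. They are $O(r)$, so their gradients stay bounded when they are cut off near the origin. As $m$, $\rho u^2$, $p$ and $\rho E$ are locally integrable in $\R^3$, the cutoff can be removed. This completes the construction.

\section{Analytic tools}

We collect the classical facts used above.

\begin{lemma}\label{tools}
\begin{enumerate}
\item[(i)] If $V$ is a Schwartz function on $\R^3$, then $\norm{e^{it\Omega}V}_{L^\infty}\le C_V(1+|t|)^{-3/2}$.

\item[(ii)] Let $\chi\in C_c^\infty(1/2,2)$, and let $\Theta$ be smooth and real with $\Theta''\ge c>0$ on $[1/2,2]$. Then $v=\int e^{i(ky-t\Theta(k))}\chi\hat\varphi\,dk$ satisfies $\norm v_{L^4_tL^\infty_y}\le C(c,\chi)\norm\varphi_{L^2}$.

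\item[(iii)] A bounded subset of $L^2(\R)$ is precompact if its elements and their Fourier transforms have uniformly small $L^2$ tails at infinity.

\item[(iv)] For $i=0,1$, let $(\alpha_i^h,\beta_i^h)$ converge weak-$*$ in $L^\infty_{loc}$ to $(\alpha_i,\beta_i)$ on an open subset of the $(t,r)$ plane. Suppose that $\partial_t\alpha_i^h+\partial_r\beta_i^h$ is the sum of a sequence bounded in $L^1_{loc}$ and a sequence convergent in $H^{-1}_{loc}$. Then $\alpha_0^h\beta_1^h-\alpha_1^h\beta_0^h\rightharpoonup\alpha_0\beta_1-\alpha_1\beta_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) see \cite[Chapter VII]{H}. In (ii), van der Corput's lemma bounds the kernel of $TT^*$ by $C|t|^{-1/2}$, and the Hardy-Littlewood-Sobolev inequality in $t$ gives the result. Statement (iii) is the Riesz-Kolmogorov criterion. Statement (iv) combines Murat's lemma with the div-curl lemma of Murat and Tartar, see \cite{D}.
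\end{proof}

\begin{thebibliography}{99}

\bibitem{CHWY} G.-Q. Chen, L. He, Y. Wang, D. Yuan, Global solutions of the compressible Euler-Poisson equations for plasma with doping profile for large initial data of spherical symmetry, arXiv:2309.03158.

\bibitem{D} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{E} V. Enss, Asymptotic completeness for quantum mechanical potential scattering I, Comm. Math. Phys. 61 (1978).

\bibitem{GMP} P. Germain, N. Masmoudi, B. Pausader, Non-neutral global solutions for the electron Euler-Poisson system in 3D, arXiv:1204.1536.

\bibitem{GP} F. Golse, B. Perthame, Optimal regularizing effect for scalar conservation laws, Rev. Mat. Iberoam. 29 (2013).

\bibitem{G} Y. Guo, Smooth irrotational flows in the large to the Euler-Poisson system in $\R^{3+1}$, Comm. Math. Phys. 195 (1998).

\bibitem{GHZ} Y. Guo, L. Han, J. Zhang, Absence of shocks for one dimensional Euler-Poisson system, Arch. Ration. Mech. Anal. 223 (2017).

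\bibitem{GT} Y. Guo, A. S. Tahvildar-Zadeh, Formation of singularities in relativistic fluid dynamics and in spherically symmetric plasma dynamics, arXiv:math/9807136.

\bibitem{GW} Y. Guo, Y. J. Wang, Decay of dissipative equations and negative Sobolev spaces, Comm. Partial Differential Equations 37 (2012).

\bibitem{H} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{HLYY} F. Huang, T. Li, H. Yu, D. Yuan, Large time behavior of entropy solutions to one-dimensional unipolar hydrodynamic model for semiconductor devices, arXiv:1711.05870.

\bibitem{IP} A. D. Ionescu, B. Pausader, The Euler-Poisson system in 2D: global stability of the constant equilibrium solution, Int. Math. Res. Not. (2013).

\bibitem{LW} D. Li, Y. Wu, The Cauchy problem for the two dimensional Euler-Poisson system, J. Eur. Math. Soc. 16 (2014).

\bibitem{LMZ} H.-L. Li, A. Matsumura, G. Zhang, Optimal decay rate of the compressible Navier-Stokes-Poisson system in $\R^3$, Arch. Ration. Mech. Anal. 196 (2010).

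\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994).

\bibitem{M} C. S. Morawetz, Time decay for the nonlinear Klein-Gordon equation, Proc. Roy. Soc. London Ser. A 306 (1968).

\bibitem{P} B. Perthame, \emph{Kinetic Formulation of Conservation Laws}, Oxford University Press, 2002.

\bibitem{QZ} Y. Qiu, L. Zhao, Shock formation of 3D Euler-Poisson system for electron fluid with steady ion background, arXiv:2108.09972.

\bibitem{RS} F. Rousset, C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier-Stokes-Poisson system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021).

\bibitem{T} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, Dyn. Partial Differ. Equ. 1 (2004).

\bibitem{W} Y. J. Wang, Decay of the Navier-Stokes-Poisson equations, J. Differential Equations 253 (2012); arXiv:1112.4902.

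\bibitem{XZ} W. Xu, Y. Zhou, Global existence of classical solutions to 3D nonlinear Klein-Gordon equations with low-regularity initial data, arXiv:2608.29250.

\end{thebibliography}
\end{document}
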